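\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\GOrd}{\GZip^{\mu\textrm{-ord}}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Vscr}{\mathscr{V}}
\newcommand{\Th}{{\rm Th.}}
\newcommand{\Prop}{{\rm Prop.}}
\newcommand{\Lem}{{\rm Lem.}}
\newcommand{\Cor}{{\rm Cor.}}
\DeclareMathOperator{\Ind}{Ind}

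\title{Sections on the stack of $G$-zips via restriction to the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We give a short proof of Koskivirta's formula for the global sections of an automorphic vector bundle on the stack of $G$-zips. A highest weight argument shows that the poles of a section over the ordinary locus can be read from its restriction to a maximal torus. The proof uses Lang's theorem and the Bruhat decomposition, and needs no information on the zip orbits outside the ordinary locus.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the mod $p$ automorphic forms studied by Koskivirta in \cite{Kos}. Let $G$ be a connected reductive group over $\FF_p$ and let $\mu$ be a cocharacter of $G_{\overline{\FF}_p}$, with centralizer $L$. Pink--Wedhorn--Ziegler (\cite{PWZ1}, \cite{PWZ2}) attach to these data two parabolic subgroups $P,Q$, a group $E\subset P\times Q$, and the stack $\GZip^\mu=[E\backslash G]$. Each representation $V$ of $L$ gives a vector bundle $\Vscr(V)$ on this stack. The special fiber of a Hodge-type Shimura variety with good reduction maps to such a stack (\cite{Zhang}), and sections of $\Vscr(V)$ pull back to mod $p$ automorphic forms. Forms of weight $\lambda$ correspond to the induced representation $V(\lambda)$, whose bundle is written $\Vscr(\lambda)$.

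Assume that $L$ is defined over $\FF_p$. Let $T\subset L$ be a maximal torus as in \S\ref{sec-datum}, and let $\Delta$ and $I$ be the sets of simple roots of $G$ and $L$. When $T$ is $\FF_p$-split, let $V_{\leq 0}$ be the sum of the weight spaces $V_\nu$ such that $\langle \nu,\alpha^\vee\rangle\leq 0$ for all $\alpha\in\Delta\setminus I$. For a non-split torus, one replaces $\alpha^\vee$ by the weighted sum $\gamma_\alpha$ of its Galois conjugates given in \eqref{gamma}. Our goal is a simple proof of the following result.

\begin{thm1}[\Th~\ref{main}]
For every finite-dimensional algebraic representation $V$ of $L$, evaluation at $1\in G$ is an isomorphism
\begin{equation*}
H^0(\GZip^\mu,\Vscr(V))\simeq V_{\leq 0}\cap V^{L(\FF_p)}.
\end{equation*}
\end{thm1}

The case where $T$ is split and $V=V(\lambda)$ is \cite[\Th~1]{Kos}. The statement above is due to Imai--Koskivirta (\cite[\S3.4]{IK}). They deduce it from a formula valid for all $\mu$ and all representations of $P$, which we do not reprove here.

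By Lang's theorem, a vector $v\in V^{L(\FF_p)}$ defines a section over the open set $PQ\subset G$, and the problem is to decide when this section has no poles. In \cite{Kos} and \cite{IK}, poles are detected by pulling back along ``adapted morphisms''. This method depends on the fact that the $E$-orbit of a simple reflection $s_\alpha$, for $\alpha\notin I$, is dense in a boundary divisor. Both papers obtain that fact from the classification of $E$-orbits and the dimension formula of \cite[\Th~7.5]{PWZ1}. The argument of \cite{Kos} also passes through the stack of zip flags and a norm map.

The proof given here uses none of these tools. Let $F:L\to V$ be the restriction of the section to $L$, and expand it in characters of $T$:
\begin{equation*}
F(xty)=\sum_{\chi}\chi(t)F_\chi(x,y),\qquad x,y\in L,\ t\in T.
\end{equation*}
On translates of the big cell, one sees that the section extends to $G$ exactly when each $\chi$ in this sum satisfies $\langle\chi,\alpha^\vee\rangle\geq 0$ for $\alpha\in\Delta\setminus I$ (\Prop~\ref{criterion}). It is enough to test those $\chi$ which are maximal for the dominance order of $L$. The key observation is that a maximal $\chi$ still occurs when $x=y=1$ (\Prop~\ref{maximal}). This is a direct consequence of the density of the big cell of $L$, and it takes the place of the classification of orbits. Finally, the restriction of $F$ to $T$ is given by the weight decomposition of $v$, and \Th~1 follows.

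Several ingredients have earlier sources. The use of Lang's theorem and the $SL_2$ identity \eqref{sltwo} are common to our proof and to \cite{Kos}. \Prop~\ref{criterion} is essentially J.~Wang's description of the reductive monoid attached to a parabolic subgroup (\cite[\S3.2]{Wang}). We prove it directly, by the classical argument which produces sections of dominant line bundles on a flag variety (\cite[II.2.6]{Jantzen}). The idea of studying twisted conjugation through the highest weights of the coordinate ring appears in Bendel--Nakano--Pillen (\cite{BNP}) for the Frobenius map, and in Xiao--Zhu (\cite{XZ}) for automorphisms. \Prop~\ref{maximal} is in the same spirit, but does not use their filtrations.

In the last section we apply \Th~1 to the norm of a highest weight vector, a construction taken from \cite{Kos}. This recovers the existence result \cite[\Th~2]{Kos} in a few lines. Write $W_L$ for the Weyl group of $L$ and $\ell$ for the length function.

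\begin{thm2}[\Cor~\ref{existence}]
Let $\lambda$ be an $L$-dominant character of $T$ such that
\begin{equation*}
\sum_{w\in W_L(\FF_p)}p^{\ell(w)}\langle w\lambda,\gamma_\alpha\rangle\leq 0\qquad\textrm{for all }\alpha\in\Delta\setminus I.
\end{equation*}
Then $H^0(\GZip^\mu,\Vscr(D\lambda))\neq 0$, where $D=|L(\FF_p)|$.
\end{thm2}

\section{Vector bundles on the stack of $G$-zips}

\subsection{The stack of $G$-zips}

\subsubsection{Zip datum}\label{sec-datum}
We work over $k=\overline{\FF}_p$, where $p$ is any prime. Let $G$ be a connected reductive group defined over $\FF_p$, with Frobenius endomorphism $\varphi$. A cocharacter $\mu:\GG_{m,k}\to G_k$ determines opposite parabolic subgroups $P_\pm(\mu)$, which intersect in the centralizer $L$ of $\mu$. Put $P=P_-(\mu)$ and $Q=\varphi(P_+(\mu))$. As in \cite{Kos}, we fix a Borel pair $(B,T)$ defined over $\FF_p$, with $B\subset P$ and $T\subset L$. The opposite Borel subgroup is written $B^+$.

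We assume throughout that $L$ is defined over $\FF_p$, or equivalently that $P=LB$ is. Then $P_+(\mu)=LB^+$ is also defined over $\FF_p$. Hence $Q=P_+(\mu)$ is opposite to $P$. For $x$ in $P$ or in $Q$, let $\overline{x}\in L$ be its image modulo the unipotent radical. The group
\begin{equation}
E=\{(x,y)\in P\times Q \mid \overline{y}=\varphi(\overline{x})\}
\end{equation}
acts on $G$ by $(x,y)\cdot g=xgy^{-1}$, and $\GZip^\mu=[E\backslash G]$.

\subsubsection{Roots}
Let $U^+=R_u(B^+)$, and let $B_L$, $B_L^+$, $U_L^+$ be the intersections of $B$, $B^+$, $U^+$ with $L$. The positive roots are the roots of $U^+$. Let $\Delta$ be the set of simple roots, and $I\subset\Delta$ the set of simple roots of $L$. For $\psi,\chi\in X^*(T)$, we write $\psi\leq\chi$ if $\chi-\psi$ is a sum of elements of $I$. Since $\langle\beta,\alpha^\vee\rangle\leq 0$ for distinct simple roots $\alpha,\beta$, we have
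\begin{equation}\label{order}
\psi\leq\chi\quad\Longrightarrow\quad\langle\psi,\alpha^\vee\rangle\geq\langle\chi,\alpha^\vee\rangle\quad\textrm{for all }\alpha\in\Delta\setminus I.
\end{equation}

For a positive root $\alpha$, choose a root homomorphism $SL_2\to G$. It sends the matrices
\begin{equation*}
\begin{pmatrix}1&c\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad
\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix},\quad
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\end{equation*}
to $u_\alpha(c)$, $u_{-\alpha}(c)$, $\alpha^\vee(c)$ and $\dot s_\alpha$ respectively. Here $u_{\pm\alpha}$ parametrizes the root group $U_{\pm\alpha}$, and $\dot s_\alpha$ represents the reflection $s_\alpha$. For $c\neq 0$ one has
\begin{equation}\label{sltwo}
u_\alpha(c)\dot s_\alpha=u_{-\alpha}(c^{-1})\,\alpha^\vee(c)\,u_\alpha(-c^{-1}),
\end{equation}
because both sides are the image of $\left(\begin{smallmatrix}c&-1\\1&0\end{smallmatrix}\right)$.

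The Galois action $\sigma$ on $X_*(T)$ is given by $\varphi\circ\delta=p\,\sigma\delta$. It permutes the coroots $\alpha^\vee$ with $\alpha\in\Delta\setminus I$. For such an $\alpha$, let $r_\alpha$ be the size of the orbit of $\alpha^\vee$, and put
\begin{equation}\label{gamma}
\gamma_\alpha=\sum_{i=0}^{r_\alpha-1}p^i\sigma^i\alpha^\vee,\qquad\textrm{so that}\qquad
\gamma_\alpha-\varphi\circ\gamma_\alpha=(1-p^{r_\alpha})\,\alpha^\vee.
\end{equation}
If $T$ is $\FF_p$-split, then $\gamma_\alpha=\alpha^\vee$.

\subsubsection{Standard facts}
We will use the following facts on algebraic groups, for which we refer to \cite[\S\S6, 14, 16]{Borel}.
\begin{enumerate}
\item[(a)] (Lang's theorem.) The map $a\mapsto a\varphi(a)^{-1}$ induces an isomorphism of varieties $L/L(\FF_p)\to L$.
\item[(b)] (Big cells.) The product maps $R_u(P)\times L\times R_u(Q)\to G$, $B\times U^+\to G$ and $B_L\times U_L^+\to L$ are open immersions.
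\item[(c)] (Bruhat decomposition.) The group $G$ is the union of the cells $BwB^+$, for $w$ in the Weyl group, and $BwB^+$ has codimension $\ell(w)$.
\item[(d)] For $\alpha\in\Delta$, one has $U^+=U_\alpha\ltimes U^\alpha$, where $U^\alpha$ is generated by the other positive root groups. The element $\dot s_\alpha$ normalizes $U^\alpha$.
\end{enumerate}

\subsection{Automorphic vector bundles}
Let $V=\bigoplus_\nu V_\nu$ be a finite-dimensional algebraic representation of $L$, decomposed into weight spaces for $T$. We let $(x,y)\in E$ act on $V$ by $\overline{x}$, and write $\Vscr(V)$ for the associated bundle on $\GZip^\mu$. If $X\subset G$ is open and $E$-stable, the sections of $\Vscr(V)$ over $[E\backslash X]$ are the morphisms $f:X\to V$ such that
\begin{equation}\label{section}
f(xgy^{-1})=\overline{x}\,f(g)\qquad\textrm{for all }(x,y)\in E,\ g\in X.
\end{equation}
We denote by $V_{\leq 0}$ the sum of the $V_\nu$ such that $\langle\nu,\gamma_\alpha\rangle\leq 0$ for all $\alpha\in\Delta\setminus I$.

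\subsection{Sections on the $\mu$-ordinary locus}
By (a) and (b), the $E$-orbit of $1$ is the open set $U_\mu=PQ$. The $\mu$-ordinary locus is $\GOrd=[E\backslash U_\mu]$. Let $\theta:U_\mu\to L$ be the projection onto the middle factor of $R_u(P)\times L\times R_u(Q)$. As $L$ normalizes both unipotent radicals, we have
\begin{equation}\label{theta}
\theta(xgy)=\overline{x}\,\theta(g)\,\overline{y}\qquad\textrm{for }x\in P,\ g\in U_\mu,\ y\in Q.
\end{equation}
Let $v\in V^{L(\FF_p)}$. By (a), there is a unique morphism $F^v:L\to V$ such that $F^v(a\varphi(a)^{-1})=av$ for all $a\in L$. Writing an element $l\in L$ as $a'\varphi(a')^{-1}$, we see that $F=F^v$ satisfies
\begin{equation}\label{twisted}
F(al\varphi(a)^{-1})=aF(l)\qquad\textrm{for all }a,l\in L.
\end{equation}

\begin{lemma}\label{ordinary}
Evaluation at $1$ is an isomorphism $H^0(\GOrd,\Vscr(V))\to V^{L(\FF_p)}$, with inverse $v\mapsto F^v\circ\theta$. The section $F^v\circ\theta$ extends to $\GZip^\mu$ if and only if it extends to a morphism $G\to V$.
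\end{lemma}

\begin{proof}
A section $f$ over $U_\mu=E\cdot 1$ is determined by $f(1)$. This vector is fixed by $a\in L(\FF_p)$, because $(a,a)\in E$ fixes $1$. Conversely, $F^v\circ\theta$ takes the value $v$ at $1$, and it satisfies \eqref{section} by \eqref{theta} and \eqref{twisted}. An extension to $G$ still satisfies \eqref{section}, since $U_\mu$ is dense.
\end{proof}

\section{Restriction to the torus}

\subsection{Exponents}
Let $F:L\to V$ be any morphism. The characters of $T$ form a basis of $k[T]$, so there are unique morphisms $F_\chi:L\times L\to V$, almost all zero, such that
\begin{equation}\label{expansion}
F(xty)=\sum_{\chi\in X^*(T)}\chi(t)F_\chi(x,y)\qquad\textrm{for all }x,y\in L,\ t\in T.
\end{equation}

\begin{definition}
A character $\chi$ is an \emph{exponent} of $F$ if $F_\chi$ is not identically zero.
\end{definition}

We will compare the exponents with the cone
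\begin{equation}
C=\{\chi\in X^*(T)\mid\langle\chi,\alpha^\vee\rangle\geq 0\ \textrm{ for all }\alpha\in\Delta\setminus I\}.
\end{equation}

\subsection{A criterion}

\begin{proposition}\label{criterion}
Let $F:L\to V$ be a morphism. Then $F\circ\theta:U_\mu\to V$ extends to $G$ if and only if every exponent of $F$ lies in $C$.
\end{proposition}

\begin{proof}
Put $f=F\circ\theta$ and let $\alpha\in\Delta\setminus I$. Since $U_{-\alpha}\subset R_u(P)$ and $U_\alpha\subset R_u(Q)$, equations \eqref{sltwo} and \eqref{theta} give
\begin{equation}\label{chart}
f\bigl(xt\,u_\alpha(c)\dot s_\alpha\,y\bigr)=F\bigl(\overline{x}\,t\alpha^\vee(c)\,\overline{y}\bigr)=\sum_\chi\chi(t)\,c^{\langle\chi,\alpha^\vee\rangle}F_\chi(\overline{x},\overline{y})
\end{equation}
for $x\in P$, $y\in Q$, $t\in T$ and $c\neq 0$. If $f$ extends to $G$, then for all $x,y\in L$ this is a regular function of $(t,c)\in T\times\Aff^1$. The functions $\chi(t)c^n$, for $\chi\in X^*(T)$ and $n\in\ZZ$, are linearly independent. Hence $\langle\chi,\alpha^\vee\rangle\geq 0$ for every exponent $\chi$.

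Conversely, suppose that the exponents lie in $C$. By (b) and (d), the map
\begin{equation*}
B\times\Aff^1\times U^\alpha\to G,\qquad(x,c,y)\mapsto x\,u_\alpha(c)\dot s_\alpha\,y
\end{equation*}
is an isomorphism onto the open set $BU^+\dot s_\alpha$. Taking $t=1$ in \eqref{chart}, we see that the rational map $f$ is regular on this open set. The locus $c=0$ is $B\dot s_\alpha U^\alpha=Bs_\alpha B^+$. The remaining Bruhat cells of codimension at most one are $BB^+$ and the $Bs_\beta B^+$ with $\beta\in I$, and these lie in $PQ$. Thus $f$ is regular outside a subset of codimension at least two. Since $G$ is normal, $f$ is regular on $G$.
\end{proof}

\subsection{Maximal exponents}
The next proposition is the main step. It says that for an equivariant map, the maximal exponents survive restriction to $T$.

\begin{proposition}\label{maximal}
Assume that $F:L\to V$ satisfies \eqref{twisted}. If $\chi$ is maximal for $\leq$ among the exponents of $F$, then $F_\chi(1,1)\neq 0$.
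\end{proposition}

\begin{proof}
We first show that $F_\chi$ transforms like a highest weight vector on each side:
\begin{equation}\label{highest}
F_\chi(xu,by)=\chi(b)F_\chi(x,y)\qquad\textrm{for }u\in U_L^+,\ b\in B_L,
\end{equation}
where $\chi$ is viewed as a character of $B_L$. Let $\beta$ be a positive root of $L$. We have $u_\beta(c)\,t=t\,u_\beta(\beta(t)^{-1}c)$, hence
\begin{equation*}
\sum_\psi\psi(t)F_\psi\bigl(xu_\beta(c),y\bigr)=\sum_\psi\psi(t)F_\psi\bigl(x,u_\beta(\beta(t)^{-1}c)\,y\bigr).
\end{equation*}
On the right, the coefficient of $c^i$ involves only the characters $\psi-i\beta$, where $\psi$ is an exponent. For $i>0$, none of them equals $\chi$, by maximality. Therefore $F_\chi(xu_\beta(c),y)$ is independent of $c$. In the same way, the relation $t\,u_{-\beta}(c)=u_{-\beta}(\beta(t)^{-1}c)\,t$ shows that $F_\chi(x,u_{-\beta}(c)y)$ is independent of $c$. Lastly, $F_\chi(x,ty)=\chi(t)F_\chi(x,y)$ for $t\in T$, by uniqueness in \eqref{expansion}. This proves \eqref{highest}.

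Now \eqref{twisted} gives $F(xty)=xF(ty\varphi(x))$, and so
\begin{equation}\label{transfer}
F_\chi(x,y)=x\,F_\chi(1,y\varphi(x))\qquad\textrm{for all }x,y\in L.
\end{equation}
Suppose that $F_\chi(1,1)=0$. For $u\in U_L^+$ and $b\in B_L$, equations \eqref{transfer} and \eqref{highest} yield
\begin{equation*}
u\,F_\chi(1,b\varphi(u))=F_\chi(u,b)=\chi(b)F_\chi(1,1)=0.
\end{equation*}
The set $B_L\,\varphi(U_L^+)=B_LU_L^+$ is dense in $L$, so $F_\chi(1,y)=0$ for all $y\in L$. By \eqref{transfer} we get $F_\chi=0$, a contradiction.
\end{proof}

\subsection{Determination of the global sections}

\begin{theorem}\label{main}
Let $V$ be a finite-dimensional algebraic representation of $L$. Evaluation at $1$ induces the two horizontal isomorphisms of the commutative diagram
\begin{equation*}
\xymatrix@M=6pt{
H^0(\GOrd,\Vscr(V))\ar[r]^-{\simeq}&V^{L(\FF_p)}\\
H^0(\GZip^\mu,\Vscr(V))\ar[r]^-{\simeq}\ar@{^{(}->}[u]&V_{\leq 0}\cap V^{L(\FF_p)}\ar@{^{(}->}[u]}
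\end{equation*}
whose vertical arrows are restriction and inclusion.
\end{theorem}

\begin{proof}
Let $v\in V^{L(\FF_p)}$ and put $F=F^v$. By \Lem~\ref{ordinary}, we must show that $F\circ\theta$ extends to $G$ if and only if $v\in V_{\leq 0}$.

Let $S=\{\chi\mid F_\chi(1,1)\neq 0\}$. Every element of $S$ is an exponent. By \Prop~\ref{maximal}, every exponent $\psi$ satisfies $\psi\leq\chi$ for some $\chi\in S$. In view of \eqref{order}, all exponents lie in $C$ if and only if $S\subset C$. By \Prop~\ref{criterion}, this is the condition for $F\circ\theta$ to extend.

On the other hand, for $t\in T$ we have
\begin{equation*}
tv=F(t\varphi(t)^{-1})=\sum_{\chi\in S}(\chi-\chi\circ\varphi)(t)\,F_\chi(1,1).
\end{equation*}
The map $\chi\mapsto\chi-\chi\circ\varphi$ is injective on $X^*(T)$, as it is the identity modulo $p$. So the weights occurring in $v$ are exactly the $\chi-\chi\circ\varphi$ with $\chi\in S$. By \eqref{gamma},
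\begin{equation*}
\langle\chi-\chi\circ\varphi,\gamma_\alpha\rangle=(1-p^{r_\alpha})\langle\chi,\alpha^\vee\rangle.
\end{equation*}
Since $1-p^{r_\alpha}<0$, we have $v\in V_{\leq 0}$ if and only if $S\subset C$.
\end{proof}

\begin{rmk}
The proof of \Prop~\ref{maximal} applies to any endomorphism $\varphi$ of $L$ with $\varphi(U_L^+)=U_L^+$. This includes the identity, although conjugation has no dense orbit on a nontrivial reductive group. Thus the passage from $L$ to $T$ does not rest on any finiteness property of orbits.
\end{rmk}

\section{Highest weight sections}

\subsection{The representations $V(\lambda)$}
For $\lambda\in X^*(T)$, let $V(\lambda)=\Ind_{B_L}^L(\lambda)$ and $\Vscr(\lambda)=\Vscr(V(\lambda))$. Thus $V(\lambda)$ consists of the $h\in k[L]$ such that $h(xb)=\lambda(b)^{-1}h(x)$ for $b\in B_L$, and $L$ acts by left translation. Multiplication in $k[L]$ gives $L$-equivariant maps $V(\lambda)\otimes V(\lambda')\to V(\lambda+\lambda')$. If $\lambda$ is $L$-dominant, then $V(\lambda)$ contains a nonzero $B_L^+$-eigenvector $h_\lambda$ of weight $\lambda$ (\cite[II.2.2, II.2.6]{Jantzen}).

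We also recall the Bruhat decomposition of $L(\FF_p)$ (\cite[\S\S1.18, 2.9]{Carter}). Put $N=|B_L^+(\FF_p)|$, and let $W_L(\FF_p)$ be the group of Frobenius-fixed elements of $W_L$. The cell $U_L^+wB_L^+$ contains $Np^{\ell(w)}$ points of $L(\FF_p)$ if $w\in W_L(\FF_p)$, and none otherwise.

\subsection{The norm of a highest weight vector}

\begin{corollary}\label{existence}
Let $\lambda$ be an $L$-dominant character, and put $D=|L(\FF_p)|$. Assume that
\begin{equation}\label{inequality}
\sum_{w\in W_L(\FF_p)}\ \sum_{i=0}^{r_\alpha-1}p^{i+\ell(w)}\langle w\lambda,\sigma^i\alpha^\vee\rangle\leq 0\qquad\textrm{for all }\alpha\in\Delta\setminus I.
\end{equation}
Then $H^0(\GZip^\mu,\Vscr(D\lambda))\neq 0$.
\end{corollary}

\begin{proof}
The product $v=\prod_{s\in L(\FF_p)}sh_\lambda$ lies in $V(D\lambda)^{L(\FF_p)}$. It is nonzero because $k[L]$ is a domain. If $s\in U_L^+wB_L^+$, then $sh_\lambda$ is the translate by an element of $U_L^+$ of a vector of weight $w\lambda$, so all its weights are $\geq w\lambda$. Hence every weight $\nu$ occurring in $v$ satisfies
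\begin{equation*}
\nu\ \geq\ \nu_0:=N\sum_{w\in W_L(\FF_p)}p^{\ell(w)}\,w\lambda.
\end{equation*}
Applying \eqref{order} to each coroot $\sigma^i\alpha^\vee$, we get $\langle\nu,\gamma_\alpha\rangle\leq\langle\nu_0,\gamma_\alpha\rangle$. The right-hand side is $N$ times the sum in \eqref{inequality}. Thus $v\in V(D\lambda)_{\leq 0}$, and \Th~\ref{main} gives a nonzero global section.
\end{proof}

\end{document}
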